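\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ht}{\widetilde H}

\begin{document}

\title[Length of Local Cohomology of Powers]{Growth of Length and Initial Degree of Local Cohomology of Powers of Homogeneous Ideals}
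\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal of $R=K[x_1,\dots,x_r]$ such that $H^i_\mm(R/I^n)$ has finite length for $n\gg0$. Dao and Monta\~no asked whether the initial degree of this module has a linear lower bound, whether its length is $O(n^r)$, and whether the length divided by $n^r$ converges. We show that the three answers are positive for all monomial ideals and negative in general, over every field. The length can grow like a power of $n$ whose exponent is quadratic in $r$. The first two answers become positive if $H^j_\mm(R/I^n)$ has finite length for all $j\leqslant i$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$, a standard graded polynomial ring $R$ in $r$ variables over $K$ with irrelevant ideal $\mm$, and a homogeneous ideal $I$ of $R$. Write $\lambda(M)$ for the length of a graded module $M$ and $\indeg M$ for its lowest nonzero degree. The sequence $\lambda(H^0_\mm(R/I^n))/n^r$ always converges, possibly to an irrational number \cite{CHST,Cu}. Much less is known about higher local cohomology. Suppose that $H^i_\mm(R/I^n)$ has finite length for $n\gg0$. Its top degree has a linear upper bound, because the regularity of $I^n$ has one \cite{CHT,Ko}. Dao and Monta\~no \cite{DM1,DM2} raised the following questions.
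\begin{enumerate}
\item[(Q1)] Is $\indeg H^i_\mm(R/I^n)$ bounded below by a linear function of $n$?
\item[(Q2)] Is $\lambda(H^i_\mm(R/I^n))/n^r$ bounded?
\item[(Q3)] Does $\lambda(H^i_\mm(R/I^n))/n^r$ converge?
\end{enumerate}
They proved that a positive answer to (Q1) implies one to (Q2), and that the initial degree always has a polynomial lower bound. For monomial ideals they showed that the length is eventually a quasi-polynomial. They obtained the limit in some monomial cases, among them the integral closures of powers; see also \cite{Le}. Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} answered (Q1) and (Q2) positively when $I$ defines an equidimensional local complete intersection in $\PP^{r-1}$. As far as we know, the general questions have remained open.

For monomial ideals we use the method by which Hoa and Trung \cite{HT} bound the index of depth stability of integral closures of powers of a monomial ideal. They split local cohomology into pieces indexed by lattice points $\alpha$, and observe that the piece for the $n$-th power depends only on the chamber of a fixed hyperplane arrangement that contains $\alpha/n$. The problem then becomes one about lattice points in a dilated chamber. By counting these points we answer (Q3) for the ordinary powers of every monomial ideal, with a rational limit given by volumes (Theorem \ref{Mono}).

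Our counterexamples also involve chambers, defined by conditions on the signature of a symmetric matrix instead of linear inequalities. A chamber can then be very thin and very long, so that it contains finitely many lattice points, some of them at distance about $n^m$ from the origin. Our main result, Theorem \ref{Main}, realizes such chambers by powers of ideals. It follows that (Q1), (Q2) and (Q3) all fail, over every field (Corollary \ref{Answers}). In particular, no polynomial of fixed degree can replace the linear function in (Q1). The use of abelian varieties and split projective bundles to produce irregular asymptotics is due to Cutkosky and his collaborators \cite{CHST,CCHS}. Superlinear growth was found recently for a different sequence, the regularity of symbolic powers \cite{Sym}.

Finally, we give a hypothesis under which (Q1) and (Q2) do hold. It is enough that $H^j_\mm(R/I^n)$ have finite length for all $j\leqslant i$ and $n\gg0$ (Theorem \ref{Linear}). This removes the local complete intersection assumption from the bounds of \cite{BBLSZ}.

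Section \ref{SMono} treats monomial ideals. The counterexamples are constructed in Section \ref{SCounter}, and the linear bound is proved in Section \ref{SLinear}.

\section{Limits for monomial ideals}\label{SMono}

In this section $I$ is a nonzero proper monomial ideal of $R=K[x_1,\dots,x_r]$, and $D$ is the largest exponent occurring in its minimal generators. Put $[r]=\{1,\dots,r\}$, and $R_F=R[x_l^{-1}\mid l\in F]$ for $F\subseteq[r]$. For $\alpha\in\ZZ^r$ let $N_\alpha=\{l\mid\alpha_l<0\}$. The degree complex of a monomial ideal $J$ is
$$\Delta_\alpha(J)=\{F\subseteq[r]\setminus N_\alpha\mid x^\alpha\notin JR_{F\cup N_\alpha}\}.$$
Homology is taken with coefficients in $K$. The void complex, which has no faces, is acyclic. We use Takayama's formula \cite{Ta} in the form given in \cite[Lemma 1.4]{HT}:
\begin{equation}\label{Tak}
\dim_K H^i_\mm(R/J)_\alpha=\dim_K\Ht_{i-|N_\alpha|-1}(\Delta_\alpha(J)).
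\end{equation}

The Newton polyhedron of $I$ is defined by inequalities $\langle a_j,u\rangle\geqslant b_j$, $j=1,\dots,q$, with $0\ne a_j\in\NN^r$ and $b_j\in\NN$. For $u\in\RR_+^r$ let $\Delta(u)$ be the complex generated by the sets $[r]\setminus\supp(a_j)$ for which $\langle a_j,u\rangle<b_j$.

\begin{lem}[{\cite[Lemma 2.1]{HT}}]\label{Chamber}
For all $\alpha\in\NN^r$ and $n\geqslant1$ we have $\Delta_\alpha(\overline{I^n})=\Delta(\alpha/n)$.
\end{lem}

Away from the walls of the arrangement, the same description holds for ordinary powers.

\begin{lem}\label{Walls}
Let $\alpha\in\NN^r$ and $n\geqslant1$.
\begin{enumerate}
\item If $\alpha_l\geqslant nD$ for some $l$, then $\Delta_\alpha(I^n)$ is acyclic.
\item If no $j$ satisfies $nb_j\leqslant\langle a_j,\alpha\rangle<(n+r)b_j$, then $\Delta_\alpha(I^n)=\Delta(\alpha/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The minimal generators of $I^n$ have degree at most $nD$ in $x_l$. Hence $x^\alpha\in I^nR_F$ if and only if $x^\alpha\in I^nR_{F\cup\{l\}}$. So the complex is void or a cone with apex $l$.

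(2) We first recall why $\overline{I^{n+r}}\subseteq I^n$. Let $x^\beta\in\overline{I^{n+r}}$. By Carath\'eodory's theorem, $\beta\geqslant\sum_{l=0}^rc_lv_l$ componentwise, where $x^{v_l}\in I$, $c_l\geqslant0$ and $\sum c_l=n+r$. Then $\sum\lfloor c_l\rfloor>n-1$, so $x^\beta\in I^n$. Consequently
$$\Delta_\alpha(\overline{I^n})\subseteq\Delta_\alpha(I^n)\subseteq\Delta_\alpha(\overline{I^{n+r}}).$$
By Lemma \ref{Chamber} and the hypothesis, both outer complexes equal $\Delta(\alpha/n)$.
\end{proof}

\begin{thm}\label{Mono}
The number
$$e_i(I)=\int_{[0,D]^r}\dim_K\Ht_{i-1}(\Delta(u))\,du$$
is rational. For those $n$ for which $H^i_\mm(R/I^n)$ has finite length, this module vanishes in negative degrees and
$$\lambda(H^i_\mm(R/I^n))=e_i(I)\,n^r+O(n^{r-1}).$$
Thus {\rm(Q1)}, {\rm(Q2)} and {\rm(Q3)} have positive answers for monomial ideals.
\end{thm}

\begin{proof}
Let $Q=[0,D]^r$. For $\Theta\subseteq[q]$ let $C_\Theta$ be the set of $u\in Q$ such that $\langle a_j,u\rangle<b_j$ holds exactly for $j\in\Theta$. These sets partition $Q$, and each is a rational polytope with some faces removed. The integrand has a constant value $h_\Theta$ on $C_\Theta$. So $e_i(I)=\sum_\Theta h_\Theta\vol(C_\Theta)$ is rational.

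The complex $\Delta_\alpha(I^n)$ does not change when a negative coordinate of $\alpha$ is decreased. By (\ref{Tak}), a module $H^i_\mm(R/I^n)$ of finite length is therefore concentrated in degrees $\alpha\in\NN^r$. By Lemma \ref{Walls}(1), these degrees lie in $nQ$.

The slabs $nb_j\leqslant\langle a_j,\alpha\rangle<(n+r)b_j$ have bounded width, so they contain $O(n^{r-1})$ lattice points of $nQ$. Each such point contributes at most $2^r$ to the length. Every other lattice point of $nC_\Theta$ contributes $h_\Theta$, by Lemma \ref{Walls}(2). Since $|nC_\Theta\cap\ZZ^r|=\vol(C_\Theta)n^r+O(n^{r-1})$, the formula follows.
\end{proof}

\section{Counterexamples}\label{SCounter}

We first show that the cohomology of any coherent sheaf on a product of two projective spaces occurs in the powers of an ideal. We place extra generators just above a primary ideal, so that their mutual products play no role. Ideals of a similar shape are used in \cite{HNTT}.

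\begin{lem}\label{Realize}
Let $p\geqslant2$ and $s\geqslant3$, and let $\FF$ be a coherent sheaf on $\PP^{p-1}\times\PP^{s-1}$. There exist a homogeneous ideal $I$ of $R=K[x_1,\dots,x_p,y_1,\dots,y_s]$ with $\dim R/I=p$, an odd integer $e>0$, an even integer $e_0\geqslant0$ and a linear function $\sigma(n)$ such that
$$H^i_\mm(R/I^n)_{k+\sigma(n)}\cong H^{i-1}(\PP^{p-1}\times\PP^{s-1},\FF(k,en+e_0))$$
for all $n\geqslant1$, $k\in\ZZ$ and $2\leqslant i<p$.
\end{lem}

\begin{proof}
Let $A=K[x_1,\dots,x_p]$ and $T=A[Y_1,\dots,Y_s]$, bigraded by $x$-degree and $Y$-degree. Choose a finitely generated bigraded $T$-module $M$ whose sheaf is $\FF$. Write $M_{[\nu]}$ for its part of $Y$-degree $\nu$, which is a graded $A$-module.

By Serre's theorems, for $\nu\gg0$ the direct image of $\FF(0,\nu)$ on $\PP^{p-1}$ is the sheaf of $M_{[\nu]}$, and the higher direct images vanish. So there is $n_0$ such that
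\begin{equation}\label{Serre}
H^i_{(x)}(M_{[\nu]})_k\cong H^{i-1}(\FF(k,\nu))\quad\text{for } i\geqslant2,\ \nu\geqslant n_0,\ k\in\ZZ.
\end{equation}
Take $n_0$ large and odd, and take $k_0$ large. Replace $M$ by its truncation in bidegrees $\geqslant(k_0,n_0)$. This preserves (\ref{Serre}), and now $M$ is generated in bidegree $(k_0,n_0)$. Thus $M(k_0,n_0)=T^\rho/U$ for some $\rho\geqslant1$ and some bigraded submodule $U$. Choose an odd $e\geqslant s$ such that $U$ is generated in $Y$-degrees at most $e-1$, and put $e_0=n_0-1$.

Let $a=\rho+1$, and embed $T$ in $R$ by $Y_j=y_j^a$. Then $R$ is a free $T$-module on the monomials $w$ in $y_1,\dots,y_s$ with all exponents less than $a$. Among these are
$$w_l=y_1^l\,y_2^{a-l}\,y_3\qquad(1\leqslant l\leqslant\rho),$$
which have degree $a+1$. Put
$$N=\Big\{\sum_lw_lg_l\ \Big|\ (g_1,\dots,g_\rho)\in U_{[e-1]}\Big\},\qquad I=(Y)^eR+NR+(y)^{ae+2}.$$
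The three summands of $I$ are generated in $y$-degrees $ae$, $ae+1$ and $ae+2$. The ideal $I$ is homogeneous in $x$ and in $y$ separately, and its radical is $(y)$.

We describe the part of $R/I^n$ of $y$-degree $h$ as an $A$-module.

If $h\leqslant aen$, then $I^n$ is spanned in this degree by monomials in $y$, possibly none. So the quotient is free.

If $h\geqslant aen+2$, write a monomial in $y$ of degree $h$ as $Y^\beta w$, with $w$ in the above basis. Since $\deg w<as$, we have $|\beta|\geqslant en-s\geqslant e(n-1)$. So this monomial lies in $(Y)^{e(n-1)}(y)^{ae+2}\subseteq I^n$, and the quotient is zero.

If $h=aen+1$, the part of $R$ in question is the direct sum of the modules $wT_{[(h-\deg w)/a]}$ with $\deg w\equiv1\pmod a$. The part of $I^n$ is spanned by $(Y)^{en}(y)$ and $(Y)^{e(n-1)}N$. The first of these gives exactly the summands with $\deg w=1$. The second gives the submodule $U_{[en-1]}$ of $\bigoplus_lw_lT_{[en-1]}$. The other summands are untouched.

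Hence, as a graded $A$-module, $R/I^n$ is the direct sum of a free module and a copy of $M_{[en+e_0]}$. An element of $x$-degree $k$ in $M_{[en+e_0]}$ has degree $k+\sigma(n)$ in $R/I^n$, where $\sigma(n)=aen+1-k_0$. As $(y)$ is nilpotent on $R/I^n$, we have $H^i_\mm(R/I^n)=H^i_{(x)}(R/I^n)$. Free $A$-modules contribute nothing for $i<p$, so the lemma follows from (\ref{Serre}).
\end{proof}

Next we need a substitute for Takayama's formula. Let $E$ be an elliptic curve over $K$ with origin $o$, and let $X=E^g$. A vector $v\in\ZZ^g$ defines a map $\varphi_v\colon X\to E$, $z\mapsto\sum v_lz_l$. Put $\mathcal N_v=\varphi_v^*\OO_E(o)$. Let $V$ consist of the unit vectors $\varepsilon_l$ and the vectors $\varepsilon_l+\varepsilon_{l'}$ with $l<l'$. Every symmetric integer $g\times g$ matrix can be written uniquely as $S=\sum_{v\in V}c_v\,vv^{\top}$ with $c_v\in\ZZ$. We set
$$\OO_X(S)=\bigotimes_{v\in V}\mathcal N_v^{\otimes c_v}.$$
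Then $\OO_X(S+S')=\OO_X(S)\otimes\OO_X(S')$, and $\OO_X(1_g)$ is ample, where $1_g$ is the identity matrix. By the \emph{index} of $S$ we mean the number of its negative eigenvalues.

\begin{lem}\label{Index}
\begin{enumerate}
\item Suppose that $\det S\ne0$. Then $H^q(X,\OO_X(S))$ has dimension $|\det S|$ if $q$ is the index of $S$, and it vanishes for all other $q$.
\item Suppose that exactly $h$ of the $c_v$ are nonzero and that these are at least $2$. Then $\OO_X(S)$ is generated by $h+1$ global sections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $K$ is algebraically closed. We use the following results from \cite[\S16]{Mu}. A line bundle $\mathcal L$ on $X$ satisfies $\chi(\mathcal L)=(\mathcal L^g)/g!$. If $\chi(\mathcal L)\ne0$, then $\mathcal L$ has cohomology in exactly one degree. That degree is the number of positive roots, counted with multiplicity, of the polynomial $z\mapsto\chi(\mathcal L\otimes\mathcal A^z)$, for any ample $\mathcal A$.

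The intersection number $(\mathcal N_{v_1}\cdots\mathcal N_{v_g})$ is the degree of the map $(\varphi_{v_1},\dots,\varphi_{v_g})$, which is $\det(v_1,\dots,v_g)^2$. The Cauchy--Binet formula now gives $\chi(\OO_X(S))=\det S$. For $\mathcal A=\OO_X(1_g)$ the above polynomial is $\det(S+z1_g)$, and (1) follows.

(2) For $c\geqslant2$, the sheaf $\OO_E(c\,o)$ is generated by $1$ and a function with a pole of order exactly $c$ at $o$. So each of the $h$ factors $\mathcal N_v^{\otimes c_v}$ is generated by two sections $s_v,s_v'$. At every point of $X$ the polynomial $\prod_v(s_v+zs_v')$ in $z$ is nonzero. Hence its $h+1$ coefficients generate $\OO_X(S)$.
\end{proof}

We now construct the long thin chamber. Fix $m\geqslant2$ and $b\geqslant0$, and put $g=m+b+3$. Let $J$, $J'$ and $J''$ be the $m\times m$ matrices that have entry $1$ in the positions $(l,l')$ with
$$l+l'=m+1,\qquad l+l'=m+2,\qquad l=l'=1,$$
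respectively, and entry $0$ elsewhere. Using diagonal blocks of sizes $m$, $b$ and $3$, define
\begin{align*}
B&=\diag\big(J''-J',\ 1_b,\ \diag(-1,-1,1)\big),& G&=8\cdot1_g,\\
L&=4\cdot1_g+2\diag(J,0,0),& H&=2\diag(J'',1_b,0).
\end{align*}
The eigenvalues of $B$ are $\pm1$, those of $L$ are at least $2$, and $G$ and $H$ are positive semidefinite. Put
$$S(t,j,\nu)=B+\nu L-jG-tH.$$

\begin{lem}\label{Thin}
For all positive integers $t,j,\nu$ the matrix $S(t,j,\nu)$ is nonsingular. There is an integer $q$ with $2\leqslant q\leqslant g-2$ such that $S(t,j,\nu)$ has index $q$ if and only if
$$\nu=2j\quad\text{and}\quad 2t\leqslant(2\nu)^m.$$
In that case $|\det S(t,j,\nu)|=((2\nu)^m+1-2t)(2t-1)^b$.
\end{lem}

\begin{proof}
The entries of $L$, $G$ and $H$ are even and $\det B=\pm1$. So $\det S(t,j,\nu)$ is odd. With $\delta=4\nu-8j$ we have
$$S(t,j,\nu)=\diag\big(S_1,\ (\delta+1-2t)1_b,\ \diag(\delta-1,\delta-1,\delta+1)\big),$$
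where $S_1=\delta1_m+2\nu J-J'+(1-2t)J''$.

Let $W$ be obtained from $2\nu J-J'$ by deleting the first row and column. It has entries $-1$ on its antidiagonal and zeros below it. Therefore $\det W=(-1)^{m(m-1)/2}$ for every real $\nu$, and the index $q_0$ of $W$ does not depend on $\nu$. We take $q=q_0+b+2$. Since $0\leqslant q_0\leqslant m-1$, we have $2\leqslant q\leqslant g-2$.

Suppose that $\delta>0$, so $\delta\geqslant4$. The submatrix $W+\delta1_{m-1}$ of $S_1$ is positive definite on a subspace of dimension $m-1-q_0$. So $S_1$ has index at most $q_0+1$. The last block is positive definite. The total index is thus at most $q_0+1+b<q$.

Suppose that $\delta<0$, so $\delta\leqslant-4$. Then $W+\delta1_{m-1}$, and hence $S_1$, has index at least $q_0$. The other two blocks are negative definite. The total index is at least $q_0+b+3>q$.

Suppose that $\delta=0$. The last two blocks have index $b+2$ together, and the absolute value of the product of their determinants is $(2t-1)^b$. The matrix $2\nu J-J'$ has entries $2\nu$ on its antidiagonal and zeros above it. By linearity in the entry $(1,1)$,
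$$\det S_1=\det(2\nu J-J')+(1-2t)\det W=\big((2\nu)^m+1-2t\big)\det W.$$
So the Schur complement of $W$ in $S_1$ is $(2\nu)^m+1-2t$. The index of $S_1$ is $q_0$ if this number is positive, and $q_0+1$ otherwise. This proves the lemma.
\end{proof}

The three lemmas combine to give our main result.

\begin{thm}\label{Main}
Let $K$ be any field, and let $m\geqslant2$, $b\geqslant0$ and $r\geqslant3(m+b)+10$. There exist a homogeneous ideal $I$ in a polynomial ring $R$ in $r$ variables over $K$, an integer $i<\dim R/I$ and constants $c,c'>0$ with the following properties.
\begin{enumerate}
\item $H^i_\mm(R/I^n)$ has finite length for every $n\geqslant1$, and it is zero for odd $n$.
\item As $n\to\infty$ through the even integers,
$$\lambda(H^i_\mm(R/I^n))\sim c\,n^{m(b+2)}\quad\text{and}\quad\indeg H^i_\mm(R/I^n)\sim-c'n^m.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=E^g$ and let $B,L,G,H$ be as above. Let
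$$\pi\colon Z=\PP\big(\OO_X(H)\oplus\OO_X(G)\big)\longrightarrow X$$
be the bundle of rank one quotients.

By Lemma \ref{Index}(2), $\OO_X(H)$ is generated by $b+2$ sections and $\OO_X(G)$ by $g+1$ sections. So $\OO_Z(1)$ is generated by $p=g+b+3$ sections.

The matrix $L$ is the sum of the $\lfloor m/2\rfloor$ matrices $2vv^\top$ with $v=\varepsilon_l+\varepsilon_{m+1-l}$, $l\leqslant m/2$, and a diagonal matrix with diagonal entries at least $2$. Hence $\OO_X(L)$ is ample, and it is generated by $g+\lfloor m/2\rfloor+1$ sections. Put $s=r-p$. Then $s\geqslant g+m+1$, so we can choose $s$ generating sections, allowing some of them to be zero.

These two systems of sections define a morphism $\Phi\colon Z\to\PP^{p-1}\times\PP^{s-1}$. A curve contracted by $\Phi$ would lie in a fiber of $\pi$, because $\OO_X(L)$ is ample. But $\OO_Z(1)$ has degree one on these fibers. So $\Phi$ is finite. For $\FF=\Phi_*\pi^*\OO_X(B)$ we obtain
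$$H^{q+1}(\FF(k,\nu))=H^{q+1}\big(Z,\ \pi^*\OO_X(B+\nu L)\otimes\OO_Z(k)\big),$$
where $q$ is as in Lemma \ref{Thin}. We compute this group for $\nu\geqslant1$.

For $k\geqslant0$ we have $R^1\pi_*\OO_Z(k)=0$, and $\pi_*\OO_Z(k)$ is the sum of the sheaves $\OO_X(tH+jG)$ with $t,j\geqslant0$ and $t+j=k$. The matrices $B+\nu L+tH+jG$ are positive definite. So the group vanishes by Lemma \ref{Index}(1).

For $k<0$ we have $\pi_*\OO_Z(k)=0$, and $R^1\pi_*\OO_Z(k)$ is the sum of the sheaves $\OO_X(-tH-jG)$ with $t,j\geqslant1$ and $t+j=-k$. Hence, for every $k\in\ZZ$,
\begin{equation}\label{Pieces}
H^{q+1}(\FF(k,\nu))\cong\bigoplus_{\substack{t,j\geqslant1\\ t+j=-k}}H^q\big(X,\OO_X(S(t,j,\nu))\big).
\end{equation}

Apply Lemma \ref{Realize} to $\FF$, and take $i=q+2$. This is allowed because $4\leqslant i\leqslant g<p$. Put $\nu=en+e_0$, which has the same parity as $n$. The module $H^i_\mm(R/I^n)$ is the direct sum of the groups (\ref{Pieces}) over all $k$.

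By Lemmas \ref{Index}(1) and \ref{Thin}, every summand vanishes if $n$ is odd. If $n$ is even, the nonzero summands are those with $j=\nu/2$ and $1\leqslant t\leqslant\tau$, where $2\tau=(2\nu)^m$. Therefore
\begin{align*}
\lambda(H^i_\mm(R/I^n))&=\sum_{t=1}^{\tau}(2\tau+1-2t)(2t-1)^b\sim\frac{(2\tau)^{b+2}}{2(b+1)(b+2)},\\
\indeg H^i_\mm(R/I^n)&=-\tau-\nu/2+\sigma(n).
\end{align*}
Since $2\tau\sim(2e)^mn^m$ and $m\geqslant2$, both assertions follow.
\end{proof}

\begin{cor}\label{Answers}
Over every field the following hold.
\begin{enumerate}
\item {\rm(Q1)} has a negative answer for every $r\geqslant16$.
\item {\rm(Q2)} has a negative answer for every $r\geqslant46$. More precisely, let $h=\lfloor(r-10)/3\rfloor$ and $\kappa=\lfloor(h+2)^2/4\rfloor$. Then $\kappa>r$, and there are $I$, $i$ and $c>0$ with $\lambda(H^i_\mm(R/I^n))\sim c\,n^\kappa$ as $n\to\infty$.
\item {\rm(Q3)} can have a negative answer even when {\rm(Q2)} has a positive one. For $r=49$ there are $I$ and $i$ such that $\lambda(H^i_\mm(R/I^n))/n^r$ has exactly two limit points, namely $0$ and a positive real number.
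\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $m=2$ and $b=0$ in Theorem \ref{Main}. For (3) take $m=7$ and $b=5$.

For (2) take $m=\lfloor(h+2)/2\rfloor$ and $b=h-m$, so that $m(b+2)=\kappa$, and replace the ideal by its square. Since $h\geqslant12$, we have $\kappa\geqslant(h^2+4h+3)/4>3h+12\geqslant r$.
\end{proof}

\section{Linear bounds}\label{SLinear}

We now show that the failure of (Q1) and (Q2) is always accompanied by a lower local cohomology module of infinite length. We need a uniform vanishing statement for partially positive line bundles. The idea of reducing such statements to Fujita's theorem by cutting with hypersurfaces is known; compare \cite{Ku}.

\begin{lem}\label{Vanish}
Let $K$ be algebraically closed, let $P$ and $P'$ be projective spaces over $K$, and let $\GG$ be a coherent sheaf on $P\times P'$. Suppose that all fibers of $\Supp\GG\to P$ have dimension at most $f$, where $f\geqslant0$. Then there is $\gamma>0$ such that
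$$H^a(\GG(k,-n))=0\quad\text{for all } a>f,\ n\geqslant0\text{ and }k\geqslant\gamma(n+1).$$
\end{lem}

\begin{proof}
Let $W$ be the subscheme defined by the annihilator of $\GG$. We use induction on $f$.

If $f=0$, then $W$ is finite over $P$. So $\OO_W(1,0)$ is ample, and so is $\OO_W(c,-1)$ for some $c>0$. Fujita's vanishing theorem \cite{Fu} gives $k_0$ such that $H^a(\GG(k_0,0)\otimes\mathcal N)=0$ for all $a>0$ and all nef line bundles $\mathcal N$ on $W$. The bundle $\OO_W(k-k_0,-n)$ is nef for $k\geqslant k_0+cn$, and the assertion follows.

Let $f\geqslant1$ and $c=\dim P+1$. For a closed point $z\in P$, vanishing on a given $f$-dimensional component of the fiber $W_z$ imposes at least $c+1$ independent conditions on the forms $h$ of degree $c$ on $P'$. The pairs $(z,h)$ with $\dim(W_z\cap\{h=0\})\geqslant f$ form a closed set, whose fibers over $P$ have codimension greater than $\dim P$. So a general $h$ occurs in no such pair. A general $h$ is also a nonzerodivisor on $\GG$.

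For such an $h$ we have an exact sequence
$$0\to\GG(0,-c)\to\GG\to\GG'\to0,$$
where the fibers of $\Supp\GG'\to P$ have dimension at most $f-1$. Let $\gamma'$ be the constant given for $\GG'$ by induction. If $a>f$, $n\geqslant c$ and $k\geqslant\gamma'(n+1)$, then $H^{a-1}(\GG'(k,c-n))=0$. Hence $H^a(\GG(k,-n))$ embeds in $H^a(\GG(k,c-n))$. Repeating this, we embed it in $H^a(\GG(k,-n_1))$ for some $0\leqslant n_1<c$.

For each of these finitely many $n_1$ and all $k\gg0$, Serre vanishing gives
$$H^a(\GG(k,-n_1))=H^0\big(P,(R^a\mathrm{pr}_*\GG(0,-n_1))(k)\big).$$
This group is zero, because the fibers have dimension less than $a$.
\end{proof}

\begin{thm}\label{Linear}
Let $I$ be a homogeneous ideal of $R=K[x_1,\dots,x_r]$. Suppose that $H^j_\mm(R/I^n)$ has finite length for all $j\leqslant i$ and all $n\gg0$. Then there is an integer $\gamma$ such that $H^i_\mm(R/I^n)$ vanishes in degrees less than $-\gamma n$ for $n\gg0$. Moreover, $\lambda(H^i_\mm(R/I^n))=O(n^r)$.
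\end{thm}

\begin{proof}
By \cite{DM1}, for every integer $\gamma$ the length of $H^i_\mm(R/I^n)_{\geqslant-\gamma n}$ is $O(n^r)$. So it suffices to prove the first assertion.

We may assume that $K$ is algebraically closed, $I\ne0$, $\dim R/I>0$ and $i\geqslant1$. The top local cohomology module of $R/I^n$ then has infinite length. So $i<\dim R/I$, and in particular $i\leqslant r-2$.

Let $\mathcal I$ be the sheaf of $I$ on $P=\PP^{r-1}$, and let $X$ be its blowup. Choose $d>0$ such that $\mathcal I(d)$ is globally generated. A generating set of sections embeds $X$ in $P\times P'$ for a projective space $P'$. For $n\gg0$ the direct image of $\OO_X(0,n)$ on $P$ is $\mathcal I^n(dn)$, and the higher direct images vanish. Since $1\leqslant i\leqslant r-2$, we get
\begin{equation}\label{Blow}
H^i_\mm(R/I^n)_{dn-k}\cong H^i(P,\mathcal I^n(dn-k))\cong H^i(X,\OO_X(-k,n)).
\end{equation}

We claim that $\depth\OO_{X,\xi}\geqslant i+1$ for every point $\xi\in X$, closed or not, that lies over a closed point $z\in P$. Put $\mathfrak a=\mathcal I_z$. By local duality, $\Ext_R^c(R/I^n,R)$ has finite length for $c\geqslant r-i$ and $n\gg0$. So $\OO_{P,z}/\mathfrak a^n$ has projective dimension at most $r-i-1$. As $\dim\OO_{P,z}=r-1$, this gives $\depth\mathfrak a^n\geqslant i+1$ for all $n\geqslant n_0$, say.

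Consider the finitely generated module $\bigoplus_{n\geqslant n_0}\mathfrak a^n$ over the Rees algebra of $\mathfrak a$. Its Koszul homology on generators of the maximal ideal $\mm_z$ can be computed degree by degree. Hence $\mm_z$ has grade at least $i+1$ on this module. The sheaf of the module is the structure sheaf of the blowup, so localizing at $\xi$ proves the claim.

Let $N=\dim(P\times P')$, let $\omega$ be the canonical sheaf of $P\times P'$, and put $\GG^c=\mathcal Ext^c(\OO_X,\omega)$. Let $\xi$ be the generic point of a component, of dimension $f$, of the fiber of $\Supp\GG^c$ over a closed point of $P$. The ring $\OO_{P\times P',\xi}$ is regular of dimension $N-f$, and $\GG^c_\xi\ne0$. By the Auslander--Buchsbaum formula and the claim,
$$c\leqslant\pd\OO_{X,\xi}\leqslant N-f-i-1.$$
Thus $\GG^c=0$ for $c\geqslant N-i$. For smaller $c$, the fibers of $\Supp\GG^c\to P$ have dimension less than $N-i-c$. By Lemma \ref{Vanish} there is $\gamma_1$ such that
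$$H^{N-i-c}(\GG^c(k,-n))=0\quad\text{for all } c,\text{ all } n\geqslant0\text{ and all } k\geqslant\gamma_1(n+1).$$

The local-to-global spectral sequence now gives $\Ext^{N-i}(\OO_X,\omega(k,-n))=0$ in the same range. By Serre duality, this group is dual to the last group in (\ref{Blow}). So $H^i_\mm(R/I^n)$ vanishes in all degrees at most $dn-\gamma_1(n+1)$ for $n\gg0$, as required.
\end{proof}

\begin{rem}
If $I$ defines an equidimensional local complete intersection in $\PP^{r-1}$, then all the rings $R/I^n$ are generalized Cohen--Macaulay. So Theorem \ref{Linear} applies to every $i<\dim R/I$, and it recovers the linear bound of \cite{BBLSZ} for such ideals.

Two narrower questions are not decided here. We do not know whether the limit in (Q3) exists under the hypothesis of Theorem \ref{Linear}. Also, the ideals of Theorem \ref{Main} are not radical, and we do not know whether such examples exist among prime ideals.
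\end{rem}

\end{document}
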